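# Exact Universal Relations for the Axial Quasi-Normal Modes of Scalarized Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known universal relations for axial quasi-normal modes in massive scalar-tensor theory are numerical fits, in which scalarization is hard to separate from a change of the equation of state. We derive relations that are exact. They concern the spectrum at large multipole number, and they hold for any coupling strength, positive scalar mass and self-interaction, as well as for a free massless field. The core equation of state is arbitrary, provided the star has a polytropic outer layer and no light ring. Two coefficients of the limiting mode density give the compactness by the same formula in every theory. They also obey an inequality which is an equality in general relativity and is strict for every scalarized star. Finally, we prove that the complex axial frequencies of a single scalarized star determine its mass, radius, moment of inertia and equation of state, together with the coupling function and the scalar potential.

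## I. Introduction

Since GW170817 [1], gravitational waves have been used to probe both dense matter and strong gravity in neutron stars. The two aims interfere, because a change in the equation of state (EOS) can imitate a departure from general relativity (GR). Scalar-tensor theories (STT) with spontaneous scalarization [2] are the standard example. With a massive scalar field they allow large changes of the stellar structure while passing the binary pulsar tests [3,4].

A common remedy is to look for relations between quasi-normal modes (QNMs) and stellar parameters that depend only weakly on the EOS [5]. Axial modes of scalarized stars were computed in [6]. Altaha Motahar, Blázquez-Salcedo, Doneva, Kunz and Yazadjiev [7] treated a massive self-interacting field. For 13 realistic EOSs, one coupling constant and one scalar mass, they fitted the fundamental $l=2$ mode to the compactness and the moment of inertia. The scatter ranged from about one percent to more than ten percent, and it was comparable to the effect of the scalar field. Later work covers hybrid stars, which can violate the older fits [8], higher-order theories [9] and anisotropic matter [10]. All these relations are empirical.

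The closest analytical results are in GR. Zhang, Wu and Leung [11] traced the logarithmic damping of high overtones to reflection at the surface. Völkel and Kokkotas [12] derived a formal Bohr–Sommerfeld rule, related the fundamental frequency to the surface value of the potential, and reconstructed the interior potential approximately for known mass and radius. A numerical inversion scheme was given in [13]. Uniqueness theorems for resonances are known for compactly supported or superexponentially decaying potentials [14], but the potential of a star has a long-range tail.

In this work we obtain relations with no EOS scatter, by passing to large multipole number $l$. One of them detects every scalarized star. We also prove that the full axial spectrum has no degeneracy between the EOS and the theory. The use of large-$l$ asymptotics and subharmonic functions to count resonances comes from potential scattering [15], and the sign argument for the scalar field is that of Bekenstein's no-hair theorem [16].

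Section II sets out the model and the basic estimate. Section III contains the three theorems, and Section IV discusses their scope. Two auxiliary lemmas are proved in the Appendix.

## II. The model

### A. Scalar-tensor theories with a potential

With $c=G_*=1$, the Einstein frame action is

$$
\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[\mathcal R-2(\partial\varphi)^2-V(\varphi)\big]+S_m[\Psi_m;A^2(\varphi)g_{\mu\nu}].
$$

We take $A>0$ and $V\ge0$ real analytic on $\mathbb R$, with $A(0)=1$ and $V(0)=0$. We require either $V_{\varphi\varphi}(0)=4m_\varphi^2>0$ or $V\equiv0$. This includes the model of [7],

$$
A=e^{\beta\varphi^2/2},\qquad V=2m_\varphi^2\varphi^2+\lambda\varphi^4,
$$

for all $\beta$, $m_\varphi>0$ and $\lambda\geq0$.

We write the static metric in the tortoise coordinate $x$, which vanishes at the center:

$$
ds^2=N^2(-dt^2+dx^2)+r^2(d\vartheta^2+\sin^2\vartheta\,d\phi^2),\qquad N=e^\nu .
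$$

A prime denotes $d/dx$, and a subscript $s$ denotes the value at the surface. The mass function $m$ is defined by

$$
E:=r'/N=\sqrt{1-2m/r}>0 .
$$

The Jordan frame energy density and pressure are $\tilde\varepsilon=A^{-4}\varepsilon$ and $\tilde p=A^{-4}p$, and the physical radius is $R_s=A_sr_s$. With $\alpha=d\ln A/d\varphi$, the field equations are

$$
(rr')'=N^2-N^2r^2\big[4\pi(\varepsilon-p)+V/2\big],\tag{1}
$$

$$
(r^2\nu')'=N^2r^2\big[4\pi(\varepsilon+3p)-V/2\big],\tag{2}
$$

$$
r'^2+2rr'\nu'-N^2=r^2\varphi'^2+N^2r^2(8\pi p-V/2),\tag{3}
$$

$$
(r^2\varphi')'=N^2r^2\big[V_\varphi/4+4\pi\alpha(\varepsilon-3p)\big].\tag{4}
$$

The center is smooth. At infinity $N\to1$, $\varphi\to0$ and $m\to M$, with $0<M<\infty$. We call a star *scalarized* if $\varphi\not\equiv0$ outside it. When $\alpha(0)=0$, as in [7], uniqueness for (4) makes this equivalent to $\varphi\not\equiv0$.

Let $b=r/N$ and $\Omega=1/b_s$. We assume that there is no light ring, that is, $b'>0$ everywhere. For a Schwarzschild exterior this requires $R_s>3M$.

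### B. Axial perturbations and QNMs

For time dependence $e^{-i\omega t}$, the master equation of [7] reads

$$
X''=(U-\omega^2)X,\qquad U=L^2h+q,\qquad L=l+\tfrac12,\tag{5}
$$

where

$$
h=\frac1{b^2},\qquad q=-\frac h4+N^2\Big[-\frac{6m}{r^3}+4\pi(\varepsilon-p)+\frac V2\Big]=r\Big(\frac1r\Big)''-\frac{9h}4 .\tag{6}
$$

The last equality follows from (1). A bar will denote the analytic continuation of the exterior solution, including its continuation a short distance into the star.

**Lemma 1.** *There are $x_a<x_s$ and $0<\theta<\pi/6$ such that $\bar h$ and $\bar q$ are holomorphic on the sector $|\arg(x-x_a)|\le\theta$. There $\operatorname{Re}\bar h'<0$, and $\bar h,\bar h',\bar h'',\bar q$ are $O(|x|^{-2})$ at infinity.*

Let $X_{\rm reg}\sim x^{l+1}$ be the solution regular at the center. For $|\arg\omega|<\theta$, let $X_{\rm out}$ be the exterior solution asymptotic to $e^{i\omega x}$ in the direction $\arg x=\theta$. This is the exterior complex scaling prescription used in [7].

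The QNMs are the zeros of the Wronskian of these solutions, counted with multiplicity. They have $\operatorname{Im}\omega=-1/\tau<0$. Indeed, a zero above the positive axis would give a nonreal eigenvalue of a self-adjoint operator, and a zero on it would violate flux conservation.

### C. Equation of state and asymptotic method

In the bulk we only need $\varepsilon$ and $p$ to be bounded and piecewise continuous, so first-order phase transitions are allowed. Below some pressure, which may be arbitrarily small, we assume

$$
\tilde p=K\varrho^{1+1/n},\qquad \tilde\varepsilon=\varrho+n\tilde p,\qquad n>0,
$$

as in the usual piecewise polytropes. We also assume nonzero surface gravity, $(AN)'_s\neq0$. From now on, a *star* means a solution satisfying all the assumptions of this section.

Put $s=x_s-x$ and $\sigma=\min(n,1)$. Hydrostatic equilibrium says that $[1+(n+1)K\varrho^{1/n}]AN$ is constant in the outer layer. So $\varepsilon$ is Hölder continuous there with exponent $\sigma$, and by (2) and (4) so is $(AN)''$. Hence

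$$
\varepsilon=\varepsilon_0s^n\big[1+\varepsilon_1s+O(s^{1+\sigma})\big],\qquad p=p_0s^{n+1}[1+O(s)],\qquad\varepsilon_0>0.
$$

The true and barred solutions of (1), (2), (4) have the same Cauchy data at $x_s$. Integrating their difference twice gives, to leading order,

$$
\nu-\bar\nu\simeq-\frac{r-\bar r}{r_s}\simeq\frac{q_0\,s^{n+2}}{(n+1)(n+2)},\qquad q_0=4\pi N_s^2\varepsilon_0 ,
$$

and $\varphi-\bar\varphi=O(s^{n+2})$. A second iteration gives constants $q_1,h_1$, independent of $L$, such that

$$
U-\bar U=q_0s^n\big[1+q_1s+O(s^{1+\sigma})\big]+\frac{4L^2\Omega^2q_0\,s^{n+2}}{(n+1)(n+2)}\big[1+h_1s+O(s^{1+\sigma})\big].\tag{7}
$$

We now set $\omega=Lz$ and define

$$
f_L(z)=\mu X_{\rm reg}(x_s)-X'_{\rm reg}(x_s),\qquad \mu=\frac{X_{\rm out}'(x_s)}{X_{\rm out}(x_s)} .
$$

For $\operatorname{Re}z>0$ and $z\notin[\Omega,\infty)$, let $k=\sqrt{h-z^2}$ with $\operatorname{Re}k>0$ on $(0,x_s]$. Put

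$$
S=\ln x+\int_0^x\Big(k-\frac1y\Big)dy,\qquad \chi=\frac qk-k^{-1/2}\big(k^{-1/2}\big)'',\qquad B(z)=\frac12\int_0^{x_s}\chi\,dx .
$$

**Lemma 2.** *Every positive $z_0\ne\Omega$ is the center of a disc on which, for large $L$, $f_L$ is holomorphic, $|f_L|\le e^{CL}$, $\mu=O(L)$, and the zeros of $f_L$ are the rescaled QNMs.*

*On the whole disc if $z_0<\Omega$, and locally uniformly on its upper half if $z_0>\Omega$,*

$$
f_L=-2Lk_s^{1/2}e^{LS_s}\Big[1+\frac BL+O(L^{-2})\Big].\tag{8}
$$

*If $z_0>\Omega$, then locally uniformly on the lower half,*

$$
f_L=-\frac{q_0\Gamma(n+1)\,e^{LS_s}}{k_s^{1/2}(2Lk_s)^{n+1}}\Big(1+\frac{\Omega^2}{k_s^2}\Big)\Big[1+\frac{B+Y(k_s)}L+O(L^{-1-\sigma})\Big].\tag{9}
$$

*Here $Y(k)=P(1/k)/(1+\Omega^2/k^2)$, and $P$ is an odd polynomial depending only on the star. For some $\gamma>0$, both square brackets tend to 1 uniformly on $|\operatorname{Im}z|\ge L^{-\gamma}$.*

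*Proof.* We use the Liouville–Green construction [17]. Take a path on which $\chi$ is bounded and integrable, and along which $\operatorname{Re}S$ increases at a rate bounded away from zero. The solution that is recessive at the start of the path is $k^{-1/2}e^{LS}w$, where

$$
w(x)=1+\frac1{2L}\int^x\big(1-e^{-2L[S(x)-S(y)]}\big)\chi(y)w(y)\,dy .
$$

The modulus of the exponential has integral $O(1/L)$. Iteration and differentiation therefore give, wherever $k$ is bounded,

$$
w=1+\frac1{2L}\int^x\chi\,dy+O(L^{-2}),\qquad \frac{X'}X=Lk-\frac{k'}{2k}+O(L^{-1}).\tag{10}
$$

*The regular solution.* Near the center $xk$ is smooth and even, and $q=-1/(4x^2)+O(1)$. The singular terms of $\chi$ thus cancel. Also $h'$ is Lipschitz away from the center, even at density jumps. So (10) applies to $X_{\rm reg}$ along $(0,x_s]$.

For an upper bound valid also at real $z$, note that $U-\omega^2-l(l+1)/x^2=O(L^2)$ on $(0,x_s]$. The Volterra series for $X_{\rm reg}$ and its derivative are majorized by those for a constant potential $C^2L^2$. The majorant of $X_{\rm reg}$ is

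$$
\Gamma(L+1)\Big(\frac2{CL}\Big)^L\sqrt x\,I_L(CLx)\le x^{l+1}e^{C^2Lx^2/4}.
$$

Hence $X_{\rm reg}(x_s)$ and $X'_{\rm reg}(x_s)$ grow at most exponentially in $L$.

*The outgoing solution.* Move $x_a$ towards $x_s$ until $\bar h\ne z_0^2$ on $J=[x_a,x_s]$. Consider the rays $x+te^{i\theta}$ with $x\in J$ and $t\ge0$. Since $\operatorname{Re}\bar h'<0$, we have $\operatorname{Im}\bar h<0$ for $t>0$. So at $z=z_0$ the root $\kappa=\sqrt{z^2-\bar h}$ lies in the closed first quadrant and is bounded away from zero.

It follows that $\operatorname{Im}(\kappa e^{i\theta})$ has a positive lower bound, and this persists for $z$ in a small disc. Then (10) applies along the rays, starting from infinity, with $i\kappa$ in place of $k$. Thus $\bar X_{\rm out}$ has no zero on $J$, and there

$$
\bar X_{\rm out}'/\bar X_{\rm out}=iL\kappa-\kappa'/(2\kappa)+O(L^{-1}).\tag{11}
$$

This proves the first assertions. In the cases covered by (8) we have $i\kappa_s=-k_s$. Moreover $\kappa'/\kappa=k'/k$ at $x_s$, so (10) and (11) give (8).

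*The lower half-disc.* Now $i\kappa_s=k_s$ and the leading terms cancel. Normalize $\bar X_{\rm out}(x_s)=1$ and integrate the derivative of the Wronskian $W$ of $X_{\rm reg}$ and $\bar X_{\rm out}$:

$$
f_L=W(x_a)-\int_J(U-\bar U)X_{\rm reg}\bar X_{\rm out}\,dx.\tag{12}
$$

Both solutions decay exponentially inwards, so $W(x_a)/X_{\rm reg}(x_s)$ is exponentially small. Integrating the logarithmic derivatives (10) and (11) gives

$$
\frac{X_{\rm reg}\bar X_{\rm out}}{X_{\rm reg}(x_s)}=e^{-2Lk_ss}\Big[1+\frac{h'_s\,s}{2k_s^2}+\frac{Lh_s'\,s^2}{2k_s}\Big]+O\Big(e^{-cLs}\big[s/L+s^2+Ls^3+L^2s^4\big]\Big)
$$

for some $c>0$. We insert this and (7) into (12), and use

$$
\int_0^\infty s^je^{-2Lk_ss}ds=\Gamma(j+1)(2Lk_s)^{-j-1}.
$$

The two leading terms of (7) give $q_0\Gamma(n+1)(2Lk_s)^{-n-1}$ times $1+\Omega^2/k_s^2$. The first corrections add to this last factor $L^{-1}$ times a linear combination of $k_s^{-1},k_s^{-3},k_s^{-5}$. The remainder is $O(L^{-1-\sigma})$. This proves (9).

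Finally, $|k|$, $\operatorname{Re}k$ and $|k_s^2+\Omega^2|$ are bounded below by a constant times $|\operatorname{Im}z|$, and so is $|\operatorname{Im}\kappa|$ on $J$. While $\int|\chi|\le L$, these bounds enter the errors only through fixed powers. The last assertion follows for small $\gamma$. ∎

## III. Results

### A. Distribution of frequencies and damping times

We define the limiting mode density from the spectrum alone:

$$
D(z)=\lim_{\delta\to0}\lim_{l\to\infty}\frac{\#\{\text{QNMs of multipole }l:\ |\omega/L-z|<\delta\}}{2\delta L},\qquad z>0 .
$$

**Theorem 1.** *For every star, $D(z)=0$ when $z<\Omega$, and*

$$
D(z)=\frac1\pi\int_{x_z}^{x_s}\frac{z\,dx}{\sqrt{z^2-h}}\quad\text{when }z>\Omega,\qquad b(x_z)=\frac1z.\tag{13}
$$

*Let $g$ be smooth and compactly supported in the real diameter of a disc of Lemma 2 with $z_0>\Omega$. The modes with $\omega_j/L$ in that disc satisfy*

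$$
\sum_j\frac{g(\operatorname{Re}\omega_j/L)}{\tau_j}=\frac{n+2}{2\pi}\,L\ln L\int g\,dz+O(L).\tag{14}
$$

Thus the mean damping rate times the mode density is asymptotically $(n+2)\ln L/2\pi$, whatever the core EOS and the theory. In GR, (13) agrees with the derivative of the formal rule of [12]. As $z\to\infty$, $D\to x_s/\pi$, and we recover the mode spacing and the coefficient of the logarithm found in [11].

*Proof.* For $z_0<\Omega$, (8) shows that the disc contains no modes when $L$ is large.

Let $z_0>\Omega$. The functions $L^{-1}\ln|f_L|$ are subharmonic and uniformly bounded above, and off the real axis they converge to $\operatorname{Re}S_s$. A sequence of subharmonic functions bounded above on a domain either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [18]. Hence our sequence converges to $\operatorname{Re}S_s$ in $L^1_{\rm loc}$. Taking Laplacians, the zeros $z_j$ satisfy

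$$
\frac1L\sum_j\delta_{z_j}\longrightarrow\frac1{2\pi}\nabla^2\operatorname{Re}S_s .
$$

The function $\operatorname{Re}S_s$ is continuous, even in $\operatorname{Im}z$ and harmonic off the axis. We have $\partial_zS_s=-\int_0^{x_s}z\,dx/k$. As $z$ approaches the axis from above, $k\to-i\sqrt{z^2-h}$ on $(x_z,x_s)$, while $k$ becomes real on $(0,x_z)$. Since $h'<0$, the integrands are uniformly integrable. The normal derivative of $\operatorname{Re}S_s$ therefore jumps by twice the integral in (13), which proves (13).

For (14), write $z=u+iy$ and take the test function

$$
\Psi=\zeta(y)\sum_{j=0}^{j_0}\frac{(-1)^jy^{2j+1}}{(2j+1)!}\,g^{(2j)}(u).
$$

Here $\zeta$ is an even cutoff, equal to 1 near 0, which keeps the support inside the disc. Then $\Psi$ is odd in $y$, $\nabla^2\Psi=O(|y|^{2j_0+1})$, and $\int_{y<0}\nabla^2\Psi=\int g$. Consequently

$$
2\pi\sum_j\Psi(z_j)=\int_{y<0}\ln\Big|\frac{f_L(z)}{f_L(z^*)}\Big|\,\nabla^2\Psi\,du\,dy .
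$$

The local $L^1$ norm of $\ln|f_L|$ is $O(L)$, so the strip $|y|<L^{-\gamma}$ contributes $o(1)$ when $j_0$ is large. Outside the strip, Lemma 2 shows that the logarithm equals $-(n+2)\ln L+\ln|2\Omega^2-z^2|+O(1)$. Hence

$$
2\pi\sum_j\Psi(z_j)=-(n+2)\ln L\int g\,du+O(1).\tag{15}
$$

All zeros have $-L^{-\gamma}<y_j<0$, so $\Psi(z_j)=y_jg(u_j)+O(L^{-2\gamma}|y_j|)$. To control the error, let $\Sigma(\mathcal I)$ be the sum of $|y_j|$ over the zeros with $u_j$ in a compact interval $\mathcal I$. Choose $g\ge0$ equal to 1 on $\mathcal I$ and supported in a slightly larger interval $\mathcal I_1$. Then (15) gives

$$
\Sigma(\mathcal I)\le C\ln L+CL^{-2\gamma}\Sigma(\mathcal I_1).
$$

Starting from $\Sigma=O(L)$, finitely many iterations give $\Sigma=O(\ln L)$. The error is therefore $o(1)$, and (14) follows from $y_j=-1/(L\tau_j)$. ∎

### B. Exact universal relations

The threshold $\Omega$ of $D$ already gives one exact relation: $R_s\Omega=A_sN_s$, the Jordan frame redshift factor of the surface. In GR this is $M\Omega=(M/R_s)\sqrt{1-2M/R_s}$, the large-$l$ form of the estimate proposed in [12].

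More information lies in the shape of $D$ above threshold. Define two dimensionless spectral numbers $a_1,a_3$ by

$$
\pi\Omega D(z)=a_1\xi+a_3\xi^3+o(\xi^3),\qquad \xi=\sqrt{1-\Omega^2/z^2}\to0 .\tag{16}
$$

Let $\mathcal C=m_s/r_s$ be the Einstein frame compactness, formed with the mass inside the surface. In GR it equals $M/R_s$.

**Theorem 2.** *For every star the expansion (16) exists, and*

$$
\boxed{\ \sqrt{1-2\mathcal C}=\frac{a_1^3+a_1-3a_3}{2a_1^2}\ }\tag{17}
$$

*independently of the EOS, of $A$ and of $V$. Moreover,*

$$
\boxed{\ 9a_3\le3a_1^3+a_1-2a_1\sqrt{1+3a_1^2}\ }\tag{18}
$$

*with equality if and only if the star is not scalarized. The radial stress of the scalar field at the surface is given by*

$$
\Delta:=r_s^2\Big(\frac{\varphi'^2}{N^2}-\frac V2\Big)_s=2-6\mathcal C-\frac{2\sqrt{1-2\mathcal C}}{a_1}.\tag{19}
$$

*Proof.* Substituting $t=\Omega\sqrt{b^2-z^{-2}}$ in (13) gives

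$$
\pi\Omega D=\int_0^\xi\frac{dt}{b'},\qquad \frac{b^2}{b_s^2}=1-(\xi^2-t^2).
$$

Since $\varepsilon$ and $p$ vanish continuously at the surface, $b$ is $C^2$ there. Expanding $1/b'$ to first order in $b-b_s$ gives (16), with

$$
a_1=\frac1{b_s'},\qquad a_3=\frac{b_sb_s''}{3b_s'^3}.\tag{20}
$$

Next put $G=b\nu'$, so that $b'=E-G$. Equations (1) and (2) become

$$
bE'=1-E^2-EG-r^2\big[4\pi(\varepsilon-p)+V/2\big],
$$

$$
bG'=-G^2-EG+r^2\big[4\pi(\varepsilon+3p)-V/2\big].
$$

The potential cancels in the difference. Eliminating $G$, we find

$$
1+b'^2-bb''=2Eb'+8\pi r^2(\varepsilon+p).
$$

The last term vanishes at the surface, and (20) then gives (17). Equation (3) at the surface reads

$$
\Delta=E_s^2+2E_sG_s-1=3E_s^2-2E_s/a_1-1,\tag{21}
$$

which is (19).

It remains to find the sign of $\Delta$, for which we argue as in [16]. Outside the star, (2) shows that $r^2\nu'$ is nonincreasing. Its limit is $M>0$, so $\nu'>0$. Differentiating $\varphi'^2/N^2-V/2$, using (4), and integrating from infinity gives

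$$
\frac{\varphi'^2}{N^2}-\frac V2=2\int_x^\infty\Big(\nu'+\frac{2r'}r\Big)\frac{\varphi'^2}{N^2}\,dx\qquad(x\ge x_s).\tag{22}
$$

Thus $\Delta\ge0$, with equality exactly when $\varphi\equiv0$ outside. By (21) and $E_s>0$, the inequality $\Delta\geq 0$ is equivalent to

$$
E_s\ge\frac{1+\sqrt{1+3a_1^2}}{3a_1}.
$$

Inserting (17) gives (18), together with its case of equality. ∎

All GR stars therefore lie on one curve in the $(a_1,a_3)$ plane, and all scalarized stars lie strictly below it. No choice of EOS can move a scalarized star onto the curve. As a check, a Schwarzschild exterior with $\mathcal C=1/4$ has $a_1=2\sqrt2$ and $a_3=10\sqrt2/3$. Both sides of (17) then equal $1/\sqrt2$, and both sides of (18) equal $30\sqrt2$.

For $V\equiv0$ we also obtain the scalar charge $Q$. Outside the star $r^2\varphi'=-Q$ and $r^2\nu'=M$, so for any coupling function

$$
\frac{|Q|}M=\frac{\sqrt\Delta}{\sqrt{1-2\mathcal C}-1/a_1}.
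$$

### C. Separating the equation of state from the theory

**Theorem 3.** *Consider two stars, with possibly different EOSs, coupling functions and potentials. Suppose that for all sufficiently large $l$ their QNMs coincide in a fixed sector around the positive real axis. Then they have the same Einstein frame metric, mass and moment of inertia.*

*If one star is scalarized, then, up to $\varphi\to-\varphi$, they also have the same scalar field, the same functions $A$ and $V$, and the same radius $R_s$. Their EOSs agree over the whole range of pressures present in the stars.*

Only the complex frequencies are used, and no mode amplitudes. We need the following lemma.

**Lemma 3.** *Let $G_L$ be holomorphic on a disc centered on the real axis, and bounded there by a power of $L$. Suppose that $G_L=G_\pm+O(L^{-\sigma})$ locally uniformly on the upper and lower half-discs, with $\sigma>0$. Then $G_+$ and $G_-$ are analytic continuations of each other near the center.*

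*Proof of Theorem 3.* We label the stars by superscripts (1) and (2), and write $\delta$ for the first value minus the second.

*Step 1: the interior $h$.* The densities $D$ agree, and hence so do the thresholds. By (13),

$$
\frac{\pi D(z)}z=\int_{\Omega^2}^{z^2}\Big|\frac{dx}{dh}\Big|\frac{dh}{\sqrt{z^2-h}} .
$$

The Abel transform is injective, so $dx/dh$ is determined. Since $x\to0$ as $h\to\infty$, the stars have the same $x_s$ and the same $h$ on $(0,x_s]$. Their functions $k$ and $S$ therefore agree.

*Step 2: the interior $q$.* The difference $\delta q$ is bounded, and $\delta B=\frac12\int_0^{x_s}\delta q\,dx/k$. On a small disc around any $z_0>\Omega$, the ratio $F_L=f_L^{(1)}/f_L^{(2)}$ is holomorphic and has no zeros. The harmonic function $\ln|F_L|$ has local $L^1$ norm $O(L)$, so $\partial_z\ln F_L=O(L)$ on a smaller disc. Lemma 2 and Cauchy's estimates give

$$
\partial_z\ln F_L=\begin{cases}L^{-1}\partial_z\delta B+O(L^{-2}),&\operatorname{Im}z>0,\\[2pt] -\delta n\,\partial_z\ln k_s+L^{-1}\partial_z(\delta B+\delta Y)+O(L^{-1-\sigma}),&\operatorname{Im}z<0,\end{cases}
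$$

where $\sigma$ is the smaller of the two exponents.

Applied to $\partial_z\ln F_L$, Lemma 3 gives $\delta n=0$. Applied next to $L\,\partial_z\ln F_L$, it shows that the boundary values of $\delta B$ from above and of $\delta B+\delta Y$ from below differ by a locally constant function. Hence, on all of $(\Omega,\infty)$,

$$
iT(z)-\delta Y\big(i\sqrt{z^2-\Omega^2}\big)=\text{const},\qquad T(z)=\int_{x_z}^{x_s}\frac{\delta q\,dx}{\sqrt{z^2-h}}.\tag{23}
$$

The density $D$ is bounded, because $b'$ has a positive minimum on $[0,x_s]$. Since $|T|\le\pi D\sup|\delta q|/z$, the function $T$ is bounded and vanishes at infinity. So $\delta Y$ is bounded on the positive imaginary axis.

But $\delta Y$ is an odd rational function which vanishes at infinity and can have poles only at $0$ and $\pm i\Omega$. Boundedness excludes $0$ and $i\Omega$, and oddness then excludes $-i\Omega$. Thus $\delta Y=0$, and (23) gives $T=0$. Abel inversion yields $\delta q=0$ inside the star.

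*Step 3: the exterior.* The regular solutions now coincide, so $\delta f_L=X_{\rm reg}(x_s)\,\delta\mu$. At a QNM we have $X_{\rm reg}(x_s)\ne0$, since otherwise $X'_{\rm reg}(x_s)$ would vanish too. Hence $\delta\mu$ vanishes at each QNM, with at least its multiplicity.

The function $\delta\mu$ is $O(L)$ on the disc. By Theorem 1 it has at least $cL$ zeros, with $c>0$, in the concentric disc of one quarter the radius. Each corresponding Blaschke factor has modulus at most $8/15$ on that smaller disc. So $\delta\mu$ is exponentially small in $L$ there.

On the other hand, the argument of (12) gives, for $\operatorname{Im}z<0$,

$$
\delta\mu=\int_J\big(L^2\delta\bar h+\delta\bar q\big)\bar X^{(1)}_{\rm out}\bar X^{(2)}_{\rm out}\,dx+\text{exponentially small terms}.
$$

The differences $\delta\bar h$ and $\delta\bar q$ are analytic at $x_s$. Let their first nonzero Taylor terms be $c_1s^{j_1}$ and $c_2s^{j_2}$, with $c_1=0$ or $c_2=0$ if the respective difference vanishes identically. By Laplace's method the integral is

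$$
\frac{c_1\,j_1!\,L^2}{(2Lk_s)^{j_1+1}}\,[1+o(1)]+\frac{c_2\,j_2!}{(2Lk_s)^{j_2+1}}\,[1+o(1)].
$$

Nonzero leading terms can cancel only if $j_1=j_2+2$, and then only for one value of $k_s^2$. Exponential smallness therefore forces $c_1=c_2=0$. Thus $h$ and $q$ agree on all of $(0,\infty)$.

*Step 4: the metric.* By (6), both functions $1/r$ solve $y''=(q+9h/4)y$. They vanish at infinity together with their derivatives, so they are proportional. Since $r/x\to1$, they are equal. Then $N=r\sqrt h$ and $M$ agree too.

Equations (1)–(3) now show that the functions

$$
\varepsilon+\frac V{16\pi},\qquad p-\frac V{16\pi},\qquad\varphi'^2\tag{24}
$$

of $x$ agree. The frame-dragging equation [4], $(r^4N^{-2}\varpi')'=16\pi r^4(\varepsilon+p)\varpi$, is therefore the same for both stars. So is the moment of inertia.

*Step 5: the theory and the EOS.* Suppose one star is scalarized. By (22) and analyticity of the exterior, $\varphi'\neq0$ on $[x_s,\infty)$, and hence also slightly inside the surface. By (24), after a possible change of sign, the scalar fields agree on this region.

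Outside the star, (24) shows that the potentials agree on an interval of values of $\varphi$. By analyticity they agree everywhere. Just inside the surface, $\varepsilon$ and $p$ then agree, and $\varepsilon-3p>0$. Equation (4) shows that the functions $\alpha$ agree on an interval. Analyticity and $A(0)=1$ give the same $A$.

Finally, use (24) to eliminate $\varepsilon-3p$ from (4). Both scalar fields then solve the same ordinary differential equation with the same data at $x_s$, so they agree throughout. Hence $R_s$, $\tilde\varepsilon(x)$ and $\tilde p(x)$ agree, and so does the EOS. ∎

## IV. Conclusions

We have derived exact universal relations for the axial QNMs of static stars in a class of STT containing the massive self-interacting model of [7]. Equation (17) gives the compactness with no dependence on the EOS or the theory, and (14) gives the mean damping rate. Inequality (18) separates all scalarized stars from all GR stars. Theorem 3 shows that the degeneracy seen in the fundamental mode is absent from the full spectrum, which fixes both the EOS and the theory.

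These results use the limit $l\to\infty$. They do not reduce the scatter of the $l=2$ fits, and they are not yet an observational test. The outer layers of a realistic star are very dilute, so the limit may be approached slowly, as it is for high overtones [11]. Stars with light rings or with nonzero surface density are not covered. A natural next step is to bound the error in (17) and (18) when only finitely many multipoles are known.

## Appendix

*Proof of Lemma 1.* With a dot denoting $d/dr$, the exterior equations are

$$
\dot m=r^2\Big(\frac{E^2\dot\varphi^2}2+\frac V4\Big),\qquad E^2\ddot\varphi+\Big(\frac2r-\frac{2m}{r^2}-\frac{rV}2\Big)\dot\varphi=\frac{V_\varphi}4,\qquad\frac{d}{dr}\ln\frac NE=r\dot\varphi^2 .
$$

If $V\equiv0$, put $u=1/r$ and $v=r^2\dot\varphi$. Then

$$
\frac{dv}{du}=\frac{2mv}{1-2mu},\qquad \frac{dm}{du}=-\frac{(1-2mu)v^2}2 .
$$

Since $m\to M$, the function $v$ has a finite limit at $u=0$. The system is regular there, so the solution is analytic in $1/r$.

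Now let $m_\varphi>0$. Finiteness of $M$ gives $\int^\infty r^2(\dot\varphi^2+\varphi^2)dr<\infty$, and hence $r\varphi\to0$. Thus $\varphi$ solves a linear equation of the form $\ddot\varphi+o(1)\dot\varphi=[m_\varphi^2+o(1)]\varphi$. By Perron's theorem [19], a nonzero solution has $|\varphi|+|\dot\varphi|=e^{\pm m_\varphi r+o(r)}$. Integrability selects the minus sign.

The static Klein–Gordon equation on the Schwarzschild metric of mass $M$ has solutions $\varphi_\pm\sim e^{\pm m_\varphi r}r^{-1\pm m_\varphi M}$. They are holomorphic in $|\arg(r-r_1)|\le\pi/4$ for large $r_1$ [17]. Variation of constants gives, for some constant $c_0$,

$$
\varphi=c_0\varphi_-+\int_r^\infty\mathcal G(r,\rho)\,\mathcal N(\rho)\,d\rho,\qquad m-M=-\int_r^\infty\dot m\,d\rho .
$$

Here $\mathcal N$ and $\dot m$ are at least quadratic in $(\varphi,\dot\varphi,m-M)$, with polynomially bounded coefficients. On horizontal rays, $\mathcal G$ and $\partial_r\mathcal G$ are bounded by $e^{m_\varphi(\rho-r)}$ times powers of $|r|$ and $|\rho|$. Use the norm

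$$
\sup\, e^{3m_\varphi\operatorname{Re}r/4}\big(|\varphi|+|\dot\varphi|+|m-M|\big).
$$

The quadratic terms decay at the rate $3m_\varphi/2>m_\varphi$. For large $r_1$, the integral equations therefore define a contraction of the unit ball. This holds both for holomorphic functions on the sector and for functions on the real half-line. By uniqueness, the real solution extends to the sector.

In both cases $N,E\to1$ and $x=r+O(\ln r)$ in a sector. On a smaller sector we may invert $x(r)$, and find $\bar h\sim x^{-2}$ and $\bar q=O(|x|^{-2})$. Cauchy's estimates give $\bar h'\sim-2x^{-3}$ and $\bar h''=O(|x|^{-4})$. On the remaining compact real interval, including a neighborhood of $x_s$, the exterior equations are analytic and $\bar h'<0$. Choosing $\theta$ and $x_s-x_a$ small proves the lemma. ∎

*Proof of Lemma 3.* Take $L_j=2^j+\frac12$ and $d_j=G_{L_{j+1}}-G_{L_j}$. On a smaller concentric circle, mark two arcs of length $\eta$ around the real axis. On these arcs $\ln|d_j|\le Cj$, and off them $\ln|d_j|\le-\sigma j\ln2+C_\eta$.

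Since $\ln|d_j|$ is subharmonic, the Poisson inequality gives

$$
\ln|d_j|\le-(\sigma\ln2-C'\eta)\,j+C_\eta
$$

on the disc of half the radius. For small $\eta$, the series $\sum d_j$ converges uniformly there. The limit of $G_{L_j}$ is holomorphic and equals $G_\pm$ on the two half-discs. ∎

## References

[1] B. P. Abbott et al., Phys. Rev. Lett. **119**, 161101 (2017).

[2] T. Damour and G. Esposito-Farèse, Phys. Rev. Lett. **70**, 2220 (1993).

[3] F. M. Ramazanoğlu and F. Pretorius, Phys. Rev. D **93**, 064005 (2016).

[4] S. S. Yazadjiev, D. D. Doneva and D. Popchev, Phys. Rev. D **93**, 084038 (2016).

[5] N. Andersson and K. D. Kokkotas, MNRAS **299**, 1059 (1998); L. K. Tsui and P. T. Leung, MNRAS **357**, 1029 (2005).

[6] H. Sotani and K. D. Kokkotas, arXiv:gr-qc/0506060.

[7] Z. Altaha Motahar, J. L. Blázquez-Salcedo, D. D. Doneva, J. Kunz and S. S. Yazadjiev, arXiv:1902.01277.

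[8] I. F. Ranea-Sandoval et al., arXiv:2208.07667 and arXiv:2212.10514.

[9] H. Boumaza and D. Langlois, arXiv:2507.02749.

[10] J. Yu, V. Guedes, S. Y. Lau, S. Ajith and K. Yagi, arXiv:2601.06962.

[11] Y. J. Zhang, J. Wu and P. T. Leung, arXiv:1101.0319.

[12] S. H. Völkel and K. D. Kokkotas, arXiv:1901.11262.

[13] L. K. Tsui, P. T. Leung and J. Wu, arXiv:gr-qc/0610099.

[14] E. Korotyaev, Asymptot. Anal. **37**, 215 (2004); K. Datchev and H. Hezari, arXiv:1107.0960.

[15] M. Zworski, J. Funct. Anal. **82**, 370 (1989); T.-C. Dinh and D.-V. Vu, arXiv:1207.4273.

[16] J. D. Bekenstein, Phys. Rev. D **51**, R6608 (1995).

[17] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chs. 6, 7 and 10.

[18] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 4.1.9.

[19] W. A. Coppel, *Stability and Asymptotic Behavior of Differential Equations* (Heath, 1965), Ch. IV.
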